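\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hilb}{\operatorname{Hilb}}
\newcommand{\ch}{\operatorname{CH}}
\newcommand{\spz}{\operatorname{sp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\len}{\operatorname{len}}

\begin{document}

\title{Specialization of zero cycles using a single tooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $A$ be a Henselian discrete valuation ring, $K$ its field of
fractions and $k$ its residue field. Put $S=\spec A$ and let
$X_S\to S$ be proper. For a closed point $z\in X_K$, write $\spz[z]$
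for the cycle of the closed fiber of the closure of $z$. By linearity,
$\spz$ sends zero cycles on $X_K$ to zero cycles on $X_k$.

This operation respects rational equivalence \cite[2.3, 20.3]{fulton}.
On rational points it also respects {\it R-equivalence}, the
equivalence relation generated by the pairs $f(0),f(\infty)$, where $f$
is a morphism from $\p^1$ defined over the ground field. Koll\'ar showed
that no information is lost when the closed fiber is of the following
kind.

\begin{defn}
Let $X$ be a smooth, proper, geometrically integral variety. We say that
$X$ is {\it separably rationally connected}, or {\it SRC}, if some
family of rational curves $F:U\times\p^1\to X$, parametrized by a
variety $U$, has a dominant and separable evaluation map
$u\mapsto (F(u,0),F(u,\infty))\in X\times X$.
\end{defn}

\begin{thm}[Koll\'ar {\cite[Theorem 2]{kollar}}]\label{main.thm}
Suppose that $X_S\to S$ is smooth and proper and that $X_k$ is SRC.
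\begin{enumerate}
\item Specialization gives a bijection $X_K(K)/R\to X_k(k)/R$.
\item For perfect $k$, it gives an isomorphism
$\ch_0(X_K)\to\ch_0(X_k)$.
\end{enumerate}
\end{thm}

This note gives a simpler proof of (\ref{main.thm}). We do not assume
that $X_S$ is projective, that $A$ is excellent or that $k$ is infinite.

The difficulty is that a rational curve in $X_k$ need not lift to $X_S$.
In \cite{kollar} the curve is made the handle of a comb, as in
\cite{kmm}. By an argument of Graber, Harris and Starr \cite{ghs}, a
comb with enough general teeth is a smooth point of the Hilbert scheme,
so it lifts. Most of the work goes into the teeth. They must be
embedded, transversal to the handle and disjoint, and their directions
are chosen inductively. Over a nonclosed field, an arithmetic lemma is
needed to ensure that conjugate teeth meet the handle at distinct points
\cite[8--15]{kollar}. Zero cycles require a second version of the
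construction, for handles of any genus and teeth in the fibers of a map
\cite[16]{kollar}. Later work, such as \cite{ko-ti} and \cite{br-sc},
also relies on combs with many general teeth. L\"uders \cite{luders}
extends (\ref{main.thm}.2) to imperfect $k$ for projective families over
an excellent base; that extension is not treated here.

From \cite{ghs, kollar} we keep the idea of lifting a reducible curve by
means of the Hilbert scheme, and the observation that attaching a tooth
enlarges the normal bundle. We make three changes.

First, we attach {\em one nonreduced tooth}, at one closed point of the
handle. Its direction is a vector of truncated power series, and an
explicit choice of this vector kills all the obstructions at once. Any
very free curve through the point can be thickened in this way, so there
are no general position conditions and no induction.

Second, since one point of attachment suffices, we can create it by
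reparametrizing the handle. This replaces the arithmetic lemma and the
discussion of conjugate teeth.

Third, we deduce (\ref{main.thm}.2) from (\ref{main.thm}.1) with no
further deformation theory. Rational equivalences lift in every smooth
proper family (\ref{div.lem}), by an elementary device found in
\cite[\S5]{kew}. Thus curves of higher genus never have to be deformed.

\section{Combs with one tooth}

A morphism $h:\p^1\to X$ to a smooth variety is {\it very free} if
$h^*T_X$ is a sum of line bundles of positive degree.

\begin{say}[Standard results]\label{std}
We use the following facts, all of which also underlie the original
proof.
\begin{enumerate}
\item Over an algebraically closed field, every closed point of an SRC
variety lies on a very free curve \cite[IV.3.9]{rcbook}.
\item Let $X$ be smooth. The obstructions to deforming $h:\p^1\to X$,
with prescribed restriction to the divisor $r\cdot[0]$, lie in
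$H^1(\p^1,h^*T_X(-r))$; see \cite[II.1]{rcbook}. This group is zero if
$h$ is very free and $r\leq 2$.
\item Let $Y_S\to S$ be smooth and proper and let $\Gamma\subset Y_k$ be
a local complete intersection, possibly nonreduced, with normal bundle
$N_\Gamma$. If $H^1(\Gamma,N_\Gamma)=0$, then $\hilb(Y_S/S)\to S$ is
smooth at $[\Gamma]$, with relative tangent space $H^0(\Gamma,N_\Gamma)$;
see \cite[\S5]{groth} or \cite[I.2]{rcbook}.
\item (Hensel's lemma.) If $M\to S$ is smooth at a $k$-point, then it has
a section through that point.
\end{enumerate}
Without projectivity, $\Hom$ and $\hilb$ are algebraic spaces, locally of
finite presentation; see \cite[\S6]{artin} and
\cite[Tag 0D01]{stacks}. This makes no difference below, since a point
of such a space has an \'etale neighborhood that is a scheme, with the
same residue field \cite[II.6.4]{knutson}.
\end{say}

For the rest of this section, $k$ is any field and $X$ is an SRC variety
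of dimension $n$ over $k$. Set $Q=\p^1_t\times\p^1_w$ and $Y=Q\times X$,
where the subscripts name the affine coordinates.

\begin{defn}\label{comb.defn}
Let $f:\p^1_t\to X$ be a morphism. Let $P\neq t$ be a monic irreducible
polynomial in $k[t]$ and $p\in\p^1_t$ the closed point that it defines.
Put $B=k[t]/(P^m)$, where $m\geq 1$. The divisors
$$
C=(w=0)\cong\p^1_t\qtq{and} E=(P^m=0)\cong\p^1_B
$$
on $Q$ intersect in $\spec B$. A {\it tooth} at $p$ is a $k$-morphism
$h:E\to X$ that agrees with $f$ on $\spec B$. Its {\it direction} is
$$
\partial_wh|_{w=0}\in f^*T_X\otimes B.
$$
The maps $f$ and $h$ glue to a morphism $F:D\to X$ on the divisor
$D=C+E$. The associated {\it comb} is the graph $\Gamma\subset Y$ of $F$.
We identify $\Gamma$ with $D$, and so view $C$ and $E$ as subschemes of
$Y$. The points $c_0,c_\infty\in C$ where $t=0,\infty$ do not lie on $E$;
they are smooth $k$-points of $\Gamma$.

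The comb is a section of the smooth morphism $D\times X\to D$, and
$D\times X$ is a Cartier divisor in $Y$. Hence $\Gamma$ is a local
complete intersection and there is an exact sequence
$$
0\to F^*T_X\to N_\Gamma\to\o_Q(D)|_D\to 0.
\eqno{(\ref{comb.defn}.1)}
$$
\end{defn}

The direction of our tooth is supplied by the next lemma, which is a form
of Kronecker's substitution.

\begin{lem}\label{dir.lem}
Let $\o=k[t]_{(P)}$ and $\bar v\in(\o/P)^n$. Let $W$ be a finite
dimensional $k$-vector space of polynomials
$$
\ell=a_0+a_1z_1+\cdots+a_nz_n\qtq{with} a_i\in\o.
$$
Then there are a lift $v\in\o^n$ of $\bar v$ and an integer $m\geq1$ such
that $\ell(v)\not\equiv0\pmod{P^m}$ for every nonzero $\ell\in W$.
\end{lem}

Proof. Translating the variables by any lift of $\bar v$, we may assume
that $\bar v=0$. The coefficients of the elements of $W$ span a finite
dimensional $k$-vector space $V\subset\o$. The decreasing subspaces
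$V\cap(P^e)$ have zero intersection, so $V\cap(P^e)=0$ for some $e\geq1$.
Take
$$
v=(P^e,P^{2e},\dots,P^{ne})\qtq{and} m=(n+1)e.
$$
If $a_i\neq0$, the order of $a_iP^{ie}$ at $p$ is at least $ie$ and less
than $(i+1)e$. So the nonzero terms of $\ell(v)=\sum_i a_iP^{ie}$ have
distinct orders, all less than $m$.\qed

\begin{thm}\label{comb.thm}
Let $f:\p^1\to X$ be any $k$-morphism. After composing $f$ with a map
$\p^1\to\p^1$ that fixes $0$ and $\infty$, one can attach a tooth such
that the comb satisfies
$$
H^1\bigl(\Gamma,N_\Gamma(-c_0-c_\infty)\bigr)=0.
$$
\end{thm}

Proof. {\it The point of attachment.} Set $x=f(0)$. The very free maps
form an open subset of $\Hom(\p^1,X,0\mapsto x)$, which is nonempty by
(\ref{std}.1) and smooth over $k$ by (\ref{std}.2). So it has a point
$$
h_0:\p^1_{k'}\to X
$$
over a finite separable extension $k'/k$. Choosing a nonzero primitive
element, write $k'=k[t]/(P)$ with $P\neq t$. Now replace $f(t)$ by
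$f(tP(t))$. The values at $0$ and $\infty$ do not change, and the new map
satisfies $f(p)=x=h_0(0)$ in $X(k')$.
\medskip

{\it The tooth.} Let $I_\Gamma\subset I_C\subset\o_Y$ denote the ideal
sheaves of the comb to be constructed and of its handle
$C=\{(t,0,f(t))\}$. Since $C$ is a section of $Y\to\p^1_t$, the relative
differential gives an isomorphism
$$
I_C/I_C^2\cong\Omega_{Y/\p^1_t}|_C=\o_C\,dw\oplus f^*\Omega_X.
$$
Put $W=H^0(C,I_C/I_C^2)$ and fix a basis of the stalk
$(f^*T_X)_p\cong\o^n$. An element $\ell=a\,dw+\omega$ of $W$ is
determined by its germ at $p$, so we may identify it with the polynomial
$\ell(z)=a+\omega(z)$. Apply (\ref{dir.lem}) to $W$ and
$\bar v=\partial_wh_0|_{w=0}$, to get $v\in(f^*T_X)_p$ and $m$.

Let $B=k[t]/(P^m)$. The $B$-point $f|_{\spec B}$ of $X$, together with the
tangent vector $v$, is a morphism $\spec B[w]/(w^2)\to X$. Modulo $P$ it
agrees with $h_0$. By (\ref{std}.2) with $r=2$, it extends to a
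deformation $h:\p^1_B\to X$ of $h_0$. Thus $h$ is a tooth with direction
$v$ modulo $P^m$. Let $\Gamma$ be the resulting comb.
\medskip

{\it Vanishing on the handle.} We claim that the vector bundle
$N_\Gamma^*|_C=I_\Gamma/I_\Gamma I_C$ has no nonzero global section. Let
$s$ be a global section and $\ell\in W$ its image under
$$
I_\Gamma/I_\Gamma I_C\to I_C/I_C^2 .
$$
Near $p$, represent $s$ by a function $g\in I_\Gamma$. As $g$ vanishes on
$E$, we have
$$
g(t,w,h(t,w))=0\qtq{on $\p^1_B$, near $w=0$.}
$$
Apply the $B$-linear derivation $\partial_w$ and set $w=0$. By the chain
rule, the result is $\ell(v)\equiv0\pmod{P^m}$. Hence $\ell=0$, by the
choice of $v$ and $m$. Away from $p$ the map
$I_\Gamma/I_\Gamma I_C\to I_C/I_C^2$ is an isomorphism, so $s=0$ as
claimed.

Since $C\cong\p^1_k$, it follows that $N_\Gamma|_C$ is a sum of line
bundles of positive degree. Therefore $H^1(C,N_\Gamma|_C(-2))=0$.
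\medskip

{\it Vanishing on the comb.} The ideal of $C$ in $\Gamma$ is
$\o_Q(-C)|_E=\o_E(-1)$, which gives the exact sequence
$$
0\to N_\Gamma|_E(-1)\to N_\Gamma(-c_0-c_\infty)\to N_\Gamma|_C(-2)\to0.
$$
Let $E_0=\p^1_{k'}$ be the reduced curve underlying $E$. The powers of
$P$ filter the first sheaf, with all quotients isomorphic to
$N_\Gamma|_{E_0}(-1)$. By (\ref{comb.defn}.1), this bundle is an
extension of $\o_{E_0}$ by $h_0^*T_X(-1)$, so its $H^1$ is zero. Thus
both ends of the sequence have zero $H^1$, and so does the middle.\qed

\section{Proof of the main theorem}

\begin{say}[Proof of (\ref{main.thm}.1)]\label{pf.one}
By properness $X_K(K)=X_S(S)$, and by (\ref{std}.4) every $k$-point of
$X_k$ lifts to a section. This gives surjectivity. It also lets us lift
the intermediate points of any chain of rational curves in $X_k$. So, for
injectivity, it is enough to consider sections $x_0,x_\infty\in X_S(S)$
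that reduce to $f(0),f(\infty)$ for some $f:\p^1_k\to X_k$, and to join
them by a morphism $\p^1_K\to X_K$.

Set $Y_S=\p^1_t\times\p^1_w\times X_S$ and let $\Gamma\subset Y_k$ be the
comb given by (\ref{comb.thm}). For $i=0,\infty$, the section
$y_i=(i,0,x_i)$ of $Y_S$ reduces to $c_i$. The vanishing in
(\ref{comb.thm}) implies that $H^1(\Gamma,N_\Gamma)=0$ and that
$$
H^0(\Gamma,N_\Gamma)\to N_\Gamma|_{c_0}\oplus N_\Gamma|_{c_\infty}
\qtq{is onto.}
\eqno{(\ref{pf.one}.1)}
$$
Let $\mathcal U\to H=\hilb(Y_S/S)$ be the universal family, and consider
the evaluation map
$$
{\rm ev}:\mathcal U\times_H\mathcal U\to Y_S\times_SY_S
$$
at the $k$-point $([\Gamma],c_0,c_\infty)$. Its source is smooth over $S$
there, by (\ref{std}.3) and since $\Gamma$ is smooth at the $c_i$. Its
differential is onto: moving the $c_i$ gives the directions tangent to
$\Gamma$, and (\ref{pf.one}.1) gives the normal directions. So
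${\rm ev}$ is smooth at this point. Applying (\ref{std}.4) to
${\rm ev}^{-1}(y_0,y_\infty)\to S$, we get a closed subscheme
$\Gamma_S\subset Y_S$ that is flat over $S$, has closed fiber $\Gamma$,
and contains $y_0$ and $y_\infty$.

The projection $\Gamma_S\to\p^1_S$ to the $t$-line is proper, and on the
closed fiber it is an isomorphism over $\p^1_k\setminus\{p\}$. By
flatness and Nakayama's lemma, it is an isomorphism over an open set
$U\subset\p^1_S$ containing $\p^1_k\setminus\{p\}$. As $S$ is local, $U$
contains the sections $t=0,\infty$. The composite $U\to\Gamma_S\to X_S$
sends them to $x_0,x_\infty$. Its generic fiber extends to the required
morphism $\p^1_K\to X_K$, since $X_K$ is proper.\qed
\end{say}

\begin{say}[Proof of (\ref{main.thm}.2)]\label{pf.two}
Let $q\in X_k$ be a closed point. Since $k$ is perfect, there is a finite
\'etale local $A$-algebra $A_q$ with residue field $k(q)$. Let $K_q$ be
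its field of fractions. Hensel's lemma over $A_q$ lifts $q$ to a morphism
$\sigma_q:\spec A_q\to X_S$, which is a closed embedding by Nakayama's
lemma. Let $\lambda[q]$ be the cycle of its generic point, and extend
$\lambda$ linearly. Then $\spz\circ\lambda$ is the identity, which proves
surjectivity.

Next we show, writing $\sim$ for rational equivalence, that
$$
Z\sim\lambda(\spz Z)\qtq{for every zero cycle $Z$ on $X_K$.}
\eqno{(\ref{pf.two}.1)}
$$
This step is taken from \cite[18]{kollar}, where it is attributed to
Colliot-Th\'el\`ene. We may assume that $Z=[z]$ for a closed point $z$
with residue field $L$. The closure of $z$ is integral, finite and flat
over the Henselian ring $A$, so it has a single closed point $q$.
Comparing degrees,
$$
\spz[z]=d[q]\qtq{where} d=[L:K]/[K_q:K].
$$
The integral closure $A_L$ of $A$ in $L$ is a Henselian discrete
valuation ring (it is Noetherian by the Krull--Akizuki theorem). The
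point $z$ extends to $\spec A_L\to X_S$, and this embeds $k(q)$ in the
residue field of $A_L$. Since $A_q$ is \'etale over $A$, the embedding
lifts to an $A$-algebra map $A_q\to A_L$. Now $z$ and $\sigma_q$ give two
$A_L$-points of $X_S$ with the same reduction. By (\ref{main.thm}.1) over
$A_L$, they are R-equivalent on $X_L$, hence rationally equivalent.
Pushing forward to $X_K$ gives $[z]\sim[L:K_q]\,\lambda[q]=d\,\lambda[q]$,
which is (\ref{pf.two}.1).

Finally, suppose that $\spz Z\sim0$, so that $\spz Z$ is a sum of
divisors of rational functions on integral curves in $X_k$. By
(\ref{div.lem}) below, there is a zero cycle $Z'\sim0$ on $X_K$ with
$\spz Z'=\spz Z$ as cycles. Then (\ref{pf.two}.1), applied to $Z-Z'$,
gives $Z\sim Z'\sim0$.\qed
\end{say}

The remaining lemma does not use rational connectedness. The choice of
the surface and of the function in its proof follows Kerz, Esnault and
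Wittenberg \cite[\S5]{kew}.

\begin{lem}\label{div.lem}
Let $X_S\to S$ be smooth and proper, $C\subset X_k$ an integral closed
curve and $g\in k(C)^*$. Then there is a zero cycle $Z\sim0$ on $X_K$
such that $\spz Z=\dv g$ as cycles.
\end{lem}

Proof. Let $\eta$ be the generic point of $C$ and $\pi$ a uniformizer of
$A$. By smoothness, $\pi$ is part of a regular system of parameters
$\pi,u_1,\dots,u_r$ of $\o_{X_S,\eta}$. Let $\Sigma\subset X_S$ be the
closure of $\spec\o_{X_S,\eta}/(u_1,\dots,u_r)$. It is integral, proper
and flat over $S$, and $\o_{\Sigma,\eta}$ is a discrete valuation ring
with uniformizer $\pi$. So $C$ is a component of $\Sigma_k$ of
multiplicity $1$, and both fibers of $\Sigma\to S$ have pure dimension
$1$.

By Chow's lemma we may replace $\Sigma$ with an integral birational
modification that is projective over $S$, and $C$ with its birational
transform. Indeed, this leaves $\o_{\Sigma,\eta}$ unchanged, and proper
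push forward is compatible with $\spz$ and $\dv$. The generic points of
$\Sigma_k$ now lie in one affine open set. By the Chinese remainder
theorem, there is a rational function $G$ on $\Sigma$, regular at these
points, whose value is $g$ at $\eta$ and $1$ at the others. We check that
$Z=\dv(G|_{\Sigma_K})$ specializes to $\dv g$.

Fix a closed point $q\in\Sigma_k$ and let $R=\o_{\Sigma,q}$, a local
domain of dimension $2$. Since $G$ is a unit at each minimal prime of
$\pi$, we can write $G=a/b$ with $a,b\in R$ lying in none of these
primes. Multiplication by $\pi$ on $R/a$ and multiplication by $a$ on
$R/\pi$ have the same cokernel $R/(a,\pi)$, and both kernels are
isomorphic to $(aR\cap\pi R)/a\pi R$. For each of the two maps,
\cite[A.2.7]{fulton} expresses the length of the cokernel minus the
length of the kernel as a sum over minimal primes. Equating the two
expressions gives
$$
\sum_{\mathfrak r}\len(R_{\mathfrak r}/a)\,
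\len\bigl(R/(\mathfrak r,\pi)\bigr)=
\sum_{\mathfrak p}\len(R_{\mathfrak p}/\pi)\,
\len\bigl(R/(\mathfrak p,a)\bigr).
$$
Here $\mathfrak r$ runs over the minimal primes of $a$, which are closed
points of $\Sigma_K$, and $\mathfrak p$ runs over those of $\pi$, which
are the components of $\Sigma_k$ through $q$.

Subtract the same identity for $b$. The left side becomes the coefficient
of $q$ in $\spz Z$. The right side becomes the coefficient of $q$ in
$\sum_j m_j\dv(G|_{C_j})$, where $[\Sigma_k]=\sum_j m_j[C_j]$. By the
choice of $G$, and since $C$ has multiplicity $1$, this sum is
$\dv g$.\qed

\end{document}
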